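\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Jord}{J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mer}{\mathcal M}
\newcommand{\SG}{\mathfrak S}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
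\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[Finite groups acting on holomorphic symplectic manifolds]{Boundedness of finite groups acting on non-K\"ahler holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact holomorphic symplectic manifold, not necessarily K\"ahler. We prove that the finite subgroups of $\Bim(X)$ have bounded order if $b_1(X)=0$ and $X$ admits a meromorphic Lagrangian fibration. We prove the same for $\Aut(X)$ if $\chi(\OO_X)\neq0$, and in fact for every compact complex spin manifold with non-zero $\widehat A$-genus. Both results extend the theorem of Bogomolov, Kurnosov, Kuznetsova and Yasinsky that the automorphism group of a Bogomolov--Guan manifold is Jordan. For the Bogomolov--Guan manifolds themselves we find the largest order of a finite group of bimeromorphic transformations and, in dimension at least eight, the exact Jordan constant.
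\end{abstract}

\maketitle

\section{Introduction}

\subsection{BG-manifolds and their automorphisms}
A \emph{holomorphic symplectic manifold} is a complex manifold with a closed non-degenerate holomorphic $2$-form. Guan \cite{Guan} and Bogomolov \cite{Bog} constructed compact simply connected examples which carry no K\"ahler metric. We call them \emph{BG-manifolds}. The input of the construction is a primary Kodaira surface $S$ and an integer $n\geqslant3$. The surface $S$ is a principal bundle over an elliptic curve $E$, with fiber an elliptic curve $F$. It comes from a line bundle $L$ of degree $m\neq0$ on $E$, and $n$ is required to divide $m$. The output is a manifold $Q$ of dimension $2n-2$.

A group $\Gamma$ is \emph{bounded} if the orders of its finite subgroups are bounded. It is \emph{Jordan} if every finite subgroup has a normal abelian subgroup of index at most some constant. The least such constant is denoted by $\Jord(\Gamma)$. Bounded groups are Jordan.

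Bogomolov, Kurnosov, Kuznetsova and Yasinsky \cite[Theorems A and C]{BKKY} showed that the algebraic reduction of $Q$ is a morphism $\Phi\colon Q\to\PP^{n-1}$, and deduced that $\Aut(Q)$ is Jordan. In dimension greater than $10$ they obtained the estimate
\begin{equation}\label{eq: old}
\Jord(\Aut(Q))\leqslant 2^{4n-4}\,[(2n-2)!]^2\,(n^2)!.
\end{equation}
They asked whether the group $\Bim(Q)$ of bimeromorphic transformations is Jordan, and whether $\Aut(Q)$ and $\Bim(Q)$ are bounded. For irreducible hyperk\"ahler manifolds boundedness is known \cite{CF,KY}. Other work on BG-manifolds treats their deformations \cite{KV}, subvarieties \cite{AKV}, and Hodge theory and topology \cite{KR}. For general compact complex manifolds, Loginov \cite{Log} proved that $\Bim(X)$ is Jordan when $\kappa(X)\geqslant\dim X-2$. Among holomorphic symplectic manifolds this covers only surfaces.

\subsection{Boundedness}
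We show that boundedness holds for general reasons, which do not depend on the construction of $Q$. By a \emph{meromorphic Lagrangian fibration} we mean a dominant meromorphic map $\varphi$ to a projective variety such that $\ker d\varphi$ is Lagrangian at a general point. A \emph{deformation} of $Q$ is any fiber of a smooth proper holomorphic family over a connected manifold which has $Q$ as a fiber. It need not be close to $Q$.

\begin{theoremA}
Let $X$ be a compact holomorphic symplectic manifold with $b_1(X)=0$ which admits a meromorphic Lagrangian fibration. Then $\Bim(X)$ is bounded.

In particular, $\Bim(X)$ is bounded if $X$ is a BG-manifold or, more generally, a holomorphic symplectic deformation of a BG-manifold with $H^1(X,\OO_X)=0$.
\end{theoremA}

The first assertion requires no Hodge decomposition, and the fibers are not assumed to be K\"ahler. For biholomorphic automorphisms we need neither a fibration nor a symplectic form: a topological condition suffices.

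\begin{theoremB}
Let $X$ be a compact connected complex manifold with $w_2(X)=0$ and $\widehat A(X)\neq0$. Then $\Aut(X)$ is bounded.

In particular, $\Aut(X)$ is bounded if $X$ is holomorphic symplectic with $\chi(\OO_X)\neq0$, or if $X$ is any complex manifold homeomorphic to a BG-manifold.
\end{theoremB}

\subsection{Sharp bounds for BG-manifolds}
For $Q$ itself the optimal constants can be computed. Let $U\subset\Aut(E,0)$ be the group of those $\alpha$ for which $\alpha^*S\cong S$ as principal $F$-bundles. It is cyclic of order $u\in\{1,2,3,4,6\}$. Put
\[
r=\frac{n^2}{\gcd(n^2,2m)}.
\]
If $u\leqslant2$, set $r'=r$. Otherwise $\End(E)$ is the ring of Gaussian or Eisenstein integers, and we let $r'$ be the least positive multiple of $r$ which is a norm from this ring.

\begin{theoremC}
Let $Q$ be a BG-manifold of dimension $2n-2$.
\begin{enumerate}
\item One has $\Bim(Q)=\Aut(Q)$, and there is an exact sequence
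\[
1\to H\to\Bim(Q)\to\Hom(E,F)\rtimes U\to1,
\]
where $H$ is a central extension of $E[n]$ by $F[n]$ whose commutator subgroup has order $r$.
\item The largest order of a finite subgroup of $\Bim(Q)$ is $un^4$.
\item One has $\Jord(\Bim(Q))\leqslant ur'$. Equality holds if $n\geqslant5$ or if $3\nmid u$.
\end{enumerate}
\end{theoremC}

Since $r$ divides $n$ and $r'\leqslant r^2$, finite subgroups have order at most $6n^4$, and the right-hand side of \eqref{eq: old} can be replaced by $6n^2$. For $j(E)=0$ and $L=\OO_E(n\cdot0)$ one has $u=6$. In this case the first bound is attained for every $n$, and the second for every odd prime $n\equiv2\pmod 3$.

\begin{remark}
Several ideas in the proofs come from earlier work. Section \ref{sec: base} adapts the argument of Deligne, Nakamura and Ueno on pluricanonical representations \cite[\S14]{Ueno}, which Loginov \cite{Log} extended to arbitrary compact complex manifolds. The translation homomorphism of Section \ref{sec: fibers} is of the kind used by Mundet i Riera \cite{Mun1}, and Lemma \ref{lem: no sections} is modelled on Malgrange's estimates for vanishing integrals \cite{Mal}. Theorem B is an analogue for finite groups of the Atiyah--Hirzebruch theorem on circle actions \cite{AH}. Berend and Katz \cite{BK} showed, for the signature, that periodic maps whose normal eigenvalues lie in a short arc behave like circle actions. Chains of fixed loci are used in \cite{Mun2}. The natural automorphisms of Section \ref{sec: sharp} parallel those of generalized Kummer varieties \cite{BNS}.
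\end{remark}

Theorems A and B each need one extra hypothesis, and we do not settle the following question. Proposition \ref{prop: base} reduces it to groups that fix all meromorphic functions.

\begin{question}
Is $\Bim(X)$ bounded for every compact holomorphic symplectic manifold $X$ with $b_1(X)=0$?
\end{question}

Section \ref{sec: prelim} collects standard facts. Section \ref{sec: BG} describes BG-manifolds and finds Lagrangian fibrations on their deformations. Theorem A is proved in Sections \ref{sec: base} and \ref{sec: fibers}, which deal with the base and the fibers of the algebraic reduction. Theorems B and C are proved in Sections \ref{sec: spin} and \ref{sec: sharp}.

\section{Preliminaries}\label{sec: prelim}

Manifolds are connected unless we say otherwise. A Zariski open set is the complement of a closed analytic subset.

\subsection{Bounded groups}
By Minkowski's theorem, the automorphism group of a finitely generated abelian group is bounded. By Jordan's theorem, a finite subgroup of $\PGL_N(\CC)$ whose elements have order at most $e$ has order bounded in terms of $N$ and $e$.

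\subsection{Bimeromorphic maps}\label{subsec: bim}
Let $X$ be a compact complex manifold and $\Mer(X)$ its field of meromorphic functions. There are a modification $X'\to X$ with $X'$ smooth, and a surjective morphism $f\colon X'\to B$ with connected fibers onto a projective manifold, such that $f^*\Mer(B)=\Mer(X)$ \cite[\S3]{Ueno}. We call $f$ the \emph{algebraic reduction}. A modification between manifolds preserves the fundamental group, and $\pi_1(X')\to\pi_1(B)$ is onto. So $b_1(X)=0$ implies $b_1(B)=0$. The group of transformations that fix $\Mer(X)$ pointwise is the group $\Bim(X')_f$ of transformations over $B$.

A finite group $G\subset\Bim(X)$ acts biholomorphically on some smooth modification of $X$. Indeed, one takes an equivariant resolution of the closure of the image of the map $x\mapsto(g(x))_{g\in G}$ in $\prod_{g\in G}X$.

Suppose that $X$ has a nowhere vanishing holomorphic volume form $\omega$, and let $g\in\Bim(X)$. The map $g$ is defined outside a subset of codimension at least two, so $g^*\omega$ is a non-zero constant multiple of $\omega$. Thus $g$ is an open embedding on its domain of definition, and so is $g^{-1}$. Hence $g$ is an isomorphism in codimension one, and $\Bim(X)$ acts on divisors, preserving linear equivalence.

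\subsection{Subanalytic families}\label{subsec: tame}
We say \emph{definable} for definable in the o-minimal structure $\RR_{\rm an}$. Relatively compact subanalytic subsets of analytic manifolds are definable. Definable sets can be definably triangulated. By Hardt's theorem, the base of a definable family has a finite partition into connected definable sets over which the family is definably trivial \cite[Chapters 8 and 9]{vdD}. In particular, the members of such a family have bounded Betti numbers. A definable family of arcs in a compact set has bounded lengths. This follows from the Cauchy--Crofton formula, because finite hyperplane sections of the arcs have bounded cardinality.

\section{BG-manifolds and their deformations}\label{sec: BG}

\subsection{The construction}
Let $F=\CC^*/\lambda^\ZZ$ with $|\lambda|>1$, written multiplicatively. Then $S=L^\times/\lambda^\ZZ$, where $L^\times$ is the complement of the zero section. Write $m=nk$, and put $P=|n\cdot0|\cong\PP^{n-1}$. Let $W\subset S^{[n]}$ be the preimage of $P\subset\operatorname{Sym}^nE$ in the Douady space, and let $W_F=W/F$. This is a symplectic orbifold.

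The BG-manifold $Q$ is simply connected and has a finite map $p\colon Q\to W_F$ of degree $n^2$. The symplectic form of $W_F$ pulls back to a symplectic form on $Q$; see \cite{Bog} and \cite[Theorem 2.19]{KV}. So $p$ restricts to the universal cover of the smooth locus of $W_F$, and every automorphism of $W_F$ lifts to $Q$.

The natural map $\Phi\colon Q\to P$ is the algebraic reduction \cite[Theorem A]{BKKY}. A punctual Hilbert scheme of length $l$ on a surface has dimension $l-1$, so the fibers of $W\to P$ have dimension $n$. Therefore $W_F\to P$ and $\Phi$ are equidimensional. Let $D\subset P$ be the hypersurface of non-reduced divisors.

We recall Guan's model of $Q$; compare \cite[Lemma 2.1]{KR}. Let
\[
A=\ker(E^n\to E),\qquad A_F=\ker(F^n\to F)
\]
be the kernels of the group laws. Let $p_i\colon A\to E$ be the projections, $\nu\colon A\to A/\SG_n=P$ the quotient map, and $N=\nu^*\OO(1)$. For $x\in E$ the divisor $\sum p_i^*[x]$ is the pullback of a hyperplane, so $\bigotimes p_i^*L\cong N^m$ equivariantly. Thus the line bundles $L_i=p_i^*L\otimes N^{-k}$ have an equivariantly trivial product, and we can define
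\[
Y=\Big\{(x;l_1,\dots,l_n):\ x\in A,\ \ l_i\in (L_i)^\times_x/\lambda^\ZZ,\ \ l_1\cdots l_n=1\text{ in }F\Big\}.
\]
This is a principal $A_F$-bundle $\eta\colon Y\to A$ with an action of $\SG_n$. The diagonal subgroup $F[n]\subset A_F$ commutes with $\SG_n$, and $Y/F[n]=(S^n|_A)/F$. Hence the Hilbert--Chow map gives a modification $W_F\to Y/(F[n]\times\SG_n)$.

\begin{lemma}\label{lem: model}
There is a modification $Q\to Y/\SG_n$ over $P$ which is an isomorphism over $P\setminus D$. It identifies the deck group of $p$ with $F[n]$.
\end{lemma}

\begin{proof}
Suppose that $x\in A$ has at least $n-1$ distinct coordinates, and that $(\varepsilon,s)\in F[n]\times\SG_n$ fixes a point over $x$. Then $s$ is trivial or a transposition. As $n\geqslant3$, it fixes an index $i$, and $\varepsilon l_i=l_i$ gives $\varepsilon=1$. So $F[n]$ acts freely on $Y/\SG_n$ over the complement of a subset of codimension two in $P$. By equidimensionality, the pullback of $Y/\SG_n$ to $W_F$ is a connected \'etale cover of degree $n^2$ outside codimension two. There it must coincide with the universal cover $p$. Hence $Q$ is the normalization of the main component of this pullback.
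\end{proof}

\begin{lemma}\label{lem: cohomology}
For $0\leqslant i\leqslant 2n-2$, the space $H^i(Q,\OO_Q)$ is one-dimensional if $i$ is even and zero if $i$ is odd. In particular, $\chi(\OO_Q)=n$. Moreover, $H^1(Q,\Phi^*\OO(1))=0$.
\end{lemma}

\begin{proof}
Quotient singularities are rational, so $H^i(Q,\Phi^*\OO(j))=H^i(Y,\eta^*N^j)^{\SG_n}$. Let $V$ be the standard representation of $\SG_n$. The Leray spectral sequence of $\eta$ has $E_2^{a,b}=H^a(A,N^j)\otimes\bigwedge^bV$. The representations $\bigwedge^bV$ are irreducible, self-dual and pairwise non-isomorphic.

For $j=0$ we have $H^a(A,\OO_A)=\bigwedge^aV$. So the invariants in $E_2^{a,b}$ are one-dimensional for $a=b\leqslant n-1$ and vanish otherwise. For $j=1$ the bundle $N$ is ample and $h^0(A,N)=\deg\nu/(n-1)!=n$. So all its sections come from $P$, and only $E_2^{0,0}$ has invariants.
\end{proof}

The equality $\chi(\OO_Q)=n$ is also proved in \cite{KR}.

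\subsection{Deformations}
Put $\ell=n-1$ and $h=c_1(\Phi^*\OO(1))$. Kurnosov and Verbitsky \cite[\S1]{KV} proved that small deformations of $Q$ are holomorphic symplectic, and that $\int_Qw^{2\ell}=c\,q(w)^\ell$ for a constant $c$ and a quadratic form $q$ on $H^2(Q)$. Kurnosov and R\'{\i}os Ortiz \cite[\S1.2]{KR} proved that $h$ lies in the radical of $q$. By polarization,
\begin{equation}\label{eq: radical}
\int_Qh\,w_1\cdots w_{2\ell-1}=0\qquad\text{for all }w_i\in H^2(Q,\CC).
\end{equation}
These results are used only in the next proposition.

\begin{proposition}\label{prop: deformations}
Let $X$ be a holomorphic symplectic deformation of $Q$ with $H^1(X,\OO_X)=0$. Then $X$ admits a meromorphic Lagrangian fibration.
\end{proposition}

\begin{proof}
Let $\pi\colon\mathcal X\to T$ be a family containing $X$, with $X_0=Q$. Replace $T$ by the connected Zariski open set on which $H^1(X_t,\OO)=0$, and then by its universal cover. Now $h$ defines a class on every fiber.

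We first show that $h$ maps to zero in $H^2(X_t,\OO)$. For $t$ near $0$ this space has dimension at most one, and $X_t$ has a symplectic form $\Omega_t$. Integration against $\Omega_t^\ell\wedge\overline\Omega_t^{\ell-1}$ is a functional on $H^2(X_t,\OO)$ which is non-zero on $\overline\Omega_t$, so it is injective. It kills the image of $h$ by \eqref{eq: radical}.

Locally on $T$, the groups $H^i(X_t,\OO)$ and the sheaves $R^i\pi_*\OO$ are computed by one complex $(K^\bullet,\partial^\bullet)$ of holomorphic vector bundles. It is exact at $K^1$ at every point, so $\partial^0$ and $\partial^1$ have locally constant rank. Thus $R^2\pi_*\OO$ is a subsheaf of the vector bundle $\operatorname{coker}\partial^1$, and $H^2(X_t,\OO)$ is a subspace of its fiber. The section of $R^2\pi_*\OO$ defined by $h$ therefore vanishes near $0$, and then everywhere by the identity theorem.

By the exponential sequence, each $X_t$ has a unique line bundle $\mathcal L_t$ with $c_1(\mathcal L_t)=h$, and locally these form a holomorphic family. Since $H^1(Q,\mathcal L_0)=0$, the sections defining $\Phi$ extend to nearby fibers. There they define surjective morphisms onto $\PP^\ell$. So the analytic subset
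\[
\Big\{t\in T:\ h^0(X_t,\mathcal L_t^{j})\geqslant\tbinom{j+\ell}{\ell}\Big\}
\]
contains a neighborhood of $0$, and hence equals $T$, for every $j\geqslant 1$. Thus the corresponding bundle $\mathcal L$ on $X$ has Iitaka dimension at least $\ell$. Fix $j$ such that the map $\varphi$ given by $|\mathcal L^j|$ has image of dimension at least $\ell\geqslant2$.

Let $\Omega$ be a symplectic form on $X$, and put $\langle a,b\rangle=\int_Xab\,(\Omega\wedge\overline\Omega)^{\ell-1}$. For effective divisors without common components this number is non-negative. It is zero only if $\Omega^{\ell-1}$ vanishes on the smooth part of their intersection. Let $M$ and $Z$ be the moving and fixed parts of $|\mathcal L^j|$. By \eqref{eq: radical},
\[
\langle M,M\rangle+\langle M,Z\rangle=\langle M,jh\rangle=0.
\]
Both terms are non-negative, so $\langle M,M\rangle=0$.

Take a general point $x$ and general members $M_1,M_2\in|M|$ through $x$. Since $\dim\varphi(X)\geqslant2$, they form a general pair in $|M|$ and meet transversally at $x$. So $\Omega^{\ell-1}$ vanishes on $T_xM_1\cap T_xM_2$. Equivalently, their conormal vectors are orthogonal for the form dual to $\Omega$. These vectors are a general pair in the conormal space of the fiber of $\varphi$ at $x$. That space is therefore isotropic. Its dimension is at least $\ell$, so it is Lagrangian.
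\end{proof}

\section{The action on the algebraic reduction}\label{sec: base}

The result of this section needs only a volume form.

\begin{proposition}\label{prop: base}
Let $X$ be a compact complex manifold with trivial canonical bundle and $b_1(X)=0$. There is a constant $C$ such that every finite subgroup of $\Bim(X)$ has a subgroup of index at most $C$ acting trivially on $\Mer(X)$.
\end{proposition}

We need two lemmas. Call a prime divisor of $X$ \emph{vertical} if it is a zero or a pole of a meromorphic function. Equivalently, its strict transform does not dominate the base of the algebraic reduction $f\colon X'\to B$. Let $\Cl^v(X)$ be the group generated by vertical prime divisors, modulo principal divisors.

\begin{lemma}\label{lem: class group}
If $b_1(X)=0$, then $\Cl^v(X)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $B^\circ$ be the dense Zariski open set over which $f$ is smooth. The fibers over $B^\circ$ are irreducible. So a vertical prime divisor of $X'$ either lies over $B\setminus B^\circ$, or coincides over $B^\circ$ with the pullback of a prime divisor of $B$. There are finitely many divisors of the first kind. Since $b_1(B)=0$, the group $\Pic(B)$ is finitely generated. Hence so are $\Cl^v(X')$ and its quotient $\Cl^v(X)$.
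\end{proof}

\begin{lemma}\label{lem: periods}
Let $Z$ be a compact complex manifold of pure dimension $d$, possibly disconnected. Let $\psi\neq0$ be a holomorphic $d$-form on $Z$, and let $g\in\Bim(Z)$ satisfy $g^*\psi=c\psi$. Then $[\QQ(c):\QQ]\leqslant b_d(Z^\circ)$ for every dense Zariski open set $Z^\circ\subset Z$.
\end{lemma}

\begin{proof}
Let $\Pi(Z^\circ)\subset\CC$ be the $\QQ$-span of the periods of $\psi$ over cycles in $Z^\circ$. Its dimension is at most $b_d(Z^\circ)$. If it were zero, the Poincar\'e dual of $[\psi]$ would be represented by a subanalytic cycle in $Z\setminus Z^\circ$. This set has complex dimension less than $d$, so $\overline\psi$ vanishes on it. We would get $\int_Z\psi\wedge\overline\psi=0$, which is absurd.

The spaces $\Pi(Z^\circ)$ decrease as $Z^\circ$ shrinks, so there is a smallest one, $\Pi\neq0$. The map $g$ is an isomorphism between two dense Zariski open sets, and both may be taken small enough to compute $\Pi$. Hence $c\Pi=\Pi$, and $\Pi$ is a non-zero vector space over $\QQ(c)$.
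\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: base}]
Let $d=\dim X$, and let $\omega$ be a holomorphic volume form. Fix an effective vertical divisor $\Delta$ such that the ratios of elements of $V=H^0(X,\OO(\Delta))$ generate $\Mer(X)$. By \S\ref{subsec: bim}, the group $\Bim(X)$ acts on $\Cl^v(X)$. By Lemma \ref{lem: class group} and Minkowski's theorem, it suffices to consider finite groups $G$ acting trivially on $\Cl^v(X)$.

Such a group acts on $|\Delta|=\PP(V)$ by projective transformations, and the kernel of this action fixes $\Mer(X)$ pointwise. By Jordan's theorem it is enough to bound the order of the image of each $g\in G$ in $\PGL(V)$. For this we must bound the order of a ratio $\xi$ of two eigenvalues. If $s_0,s_1\in V$ are the corresponding eigenvectors, then $g^*(s_1/s_0)=\xi\,s_1/s_0$.

By compactness of $X\times|\Delta|$, there is an integer $e$ greater than the multiplicity of every member of $|\Delta|$ at every point. By Weierstrass preparation and H\"older's inequality, $|s|^{-2/e}$ is then locally integrable for every non-zero $s\in V$. Consider the manifold
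\[
Z^\circ=\{(x,w)\in X\times\CC^*:\ s_0(x)s_1(x)\neq0,\ \ w^es_0(x)=s_1(x)\}.
\]
It is a dense Zariski open subset of a resolution $Z$ of its closure in $X\times\PP^1$. The form $\psi=w\,\omega$ is square integrable on $Z^\circ$, so it extends holomorphically to $Z$.

Write $g^*\omega=c\,\omega$, and choose $\xi_1$ with $\xi_1^e=\xi$. The formula $(x,w)\mapsto(g(x),\xi_1w)$ defines a bimeromorphic transformation of $Z$ which multiplies $\psi$ by $\xi_1c$. We have $\xi=(\xi_1c)^ec^{-e}$, so Lemma \ref{lem: periods}, applied to $X$ and to $Z$, gives
\[
[\QQ(\xi):\QQ]\leqslant b_d(X)\,b_d(Z^\circ).
\]
As $(s_0,s_1)$ runs through the unit sphere of $V\oplus V$, the sets $Z^\circ$ form a definable family. So $b_d(Z^\circ)$ is bounded independently of $g$. Since $\xi$ is a root of unity of bounded degree, its order is bounded.
\end{proof}

\section{Fiberwise transformations}\label{sec: fibers}

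Theorem A will follow from Proposition \ref{prop: base} and the next statement.

\begin{proposition}\label{prop: fibers}
Let $f\colon X\to B$ be a surjective morphism with connected fibers from a compact complex manifold to a projective manifold with $b_1(B)=0$. Suppose that $X$ has a closed holomorphic $2$-form $\sigma$ which is non-degenerate at a general point and vanishes on a general fiber. Then $\Bim(X)_f$ is bounded.
\end{proposition}

Let $B^\circ\subset B$ be the dense Zariski open set over which $f$ is smooth, and let $s=\dim X-\dim B$. We may assume that $s>0$.

\subsection{The local system of periods}
For $b\in B^\circ$ and $v\in T_bB$, contract $\sigma$ with a lift of $v$ and restrict the result to the fiber $X_b$. As $\sigma|_{X_b}=0$, this does not depend on the lift. We obtain a holomorphic $1$-form $\alpha_b$ on $X_b$ with values in $T_b^*B$. In local coordinates $(t,x)$ with $f(t,x)=t$, its components $\alpha^i$ are given by
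\[
\sigma=\sum dt_i\wedge\alpha^i+\sum\sigma_{ij}\,dt_i\wedge dt_j.
\]
So $d\sigma=0$ implies that $\alpha_b$ is closed.

For a locally constant family of classes $\gamma\in H_1(X_b,\ZZ)$, put $\theta_\gamma(b)=\int_\gamma\alpha_b$. This is a local $(1,0)$-form on $B^\circ$. Up to sign it is a fiber integral of $\sigma$, so it is closed and therefore holomorphic. By the identity theorem, the classes $\gamma$ with $\theta_\gamma\equiv0$ form a local subsystem. Hence the forms $\theta_\gamma$ make up a local system $\Lambda\subset\Omega^1_{B^\circ}$ of free abelian groups of finite rank. Its stalk $\Lambda_b$ is a quotient of $H_1(X_b,\ZZ)$, so the dual $\Lambda_b^\vee$ is a subgroup of $H^1(X_b,\ZZ)$.

\begin{lemma}\label{lem: cup}
The multilinear form $(w_1,\dots,w_{2s})\mapsto\int_{X_b}w_1\cdots w_{2s}$ on $\Lambda_b^\vee$ is non-zero.
\end{lemma}

\begin{proof}
The form is locally constant in $b$, so we may assume that $\sigma$ is non-degenerate at some point of $X_b$. At that point the components of $\alpha_b$ span the cotangent space of $X_b$. So some $s$ of them have a non-zero product $\psi$, and $\int_{X_b}\psi\wedge\overline\psi\neq0$. The classes of these components and of their conjugates lie in $\Lambda_b^\vee\otimes\CC$.
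\end{proof}

We denote by $\delta>0$ the greatest common divisor of the values of this form. It does not depend on $b$.

\begin{lemma}\label{lem: no sections}
One has $H^0(B^\circ,\Lambda)=0$, and the group $\mathcal T=H^0(B^\circ,\Lambda\otimes\QQ/\ZZ)$ is finite.
\end{lemma}

\begin{proof}
Let $\theta$ be a global section of $\Lambda$, that is, a closed holomorphic $1$-form on $B^\circ$ which is locally of the form $\theta_\gamma$. Since $H^0(B,\Omega_B^1)=0$, it suffices to extend $\theta$ to $B$. By Hartogs' theorem we may work near a general point of a divisorial component of $B\setminus B^\circ$. Choose coordinates $(t,y)$ there, with $|t|<2$ and $B\setminus B^\circ=\{t=0\}$, and write $\theta=a\,dt+\sum a_j\,dy_j$.

Fix $y$. Let $Z$ be a resolution of the closure of the preimage of the punctured disc $\{(t,y):t\neq0\}$, which is an isomorphism over that punctured disc. The function $t$ on $Z$ is proper over $\{|t|<2\}$ and has no critical points outside $\{t=0\}$. Fix a Hermitian metric on $Z$. The {\L}ojasiewicz gradient inequality gives $|dt|\geqslant c|t|^{1-\epsilon}$ on the compact set $\{|t|\leqslant1\}$, for some $c,\epsilon>0$. Using the shortest lift of $\partial_t$, we get the pointwise estimate
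\begin{equation}\label{eq: Loj}
|\alpha_{(t,y)}(\partial_t)|\leqslant C|t|^{\epsilon-1},\qquad 0<|t|\leqslant1.
\end{equation}

Pull the family back to the rectangle $(0,1]\times[0,2\pi]$ by polar coordinates. Over the rectangle we have $\theta=\theta_\gamma$ for a single locally constant class $\gamma$. By Hardt's theorem, the rectangle is a finite union of connected sets over which the family is definably trivial. Over each of them, represent $\gamma$ by a simplicial cycle in a definable triangulation of one fiber, and transport this cycle to the other fibers. By \S\ref{subsec: tame}, the resulting cycles have bounded length. So \eqref{eq: Loj} gives
\[
|a(t,y)|\leqslant C'|t|^{\epsilon-1}.
\]
As $a$ is single-valued, its Laurent series in $t$ has no negative terms. This holds for every $y$, so $a$ is holomorphic. The equations $\partial_ta_j=\partial_{y_j}a$ show that the $a_j$ are holomorphic too. Hence $\theta=0$.

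Let $T_1,\dots,T_l$ generate the monodromy group of $\Lambda$. We have shown that the map $\Lambda_b\to\Lambda_b^l$, $x\mapsto(T_ix-x)_i$, is injective. So its tensor product with $\QQ/\ZZ$ has finite kernel, and this kernel is $\mathcal T$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Proposition \ref{prop: fibers}]
Let $G\subset\Bim(X)_f$ be finite, and let $X'\to X$ be a smooth modification on which $G$ acts biholomorphically. Choose a dense Zariski open set $B'\subset B^\circ$ over which $X'\to B$ is smooth, the maps $X'_b\to X_b$ are modifications, and $G$ acts faithfully on the fibers. Fix $b\in B'$. We have $H_1(X'_b,\ZZ)=H_1(X_b,\ZZ)$, and the form of Lemma \ref{lem: cup} is the same on both fibers. By Minkowski's theorem we may assume that $G$ acts trivially on this homology group.

Represent each $w\in\Lambda_b^\vee$ by a $G$-invariant closed real $1$-form $\beta_w$ on $X'_b$. For $g\in G$, choose a point $x\in X'_b$ and a path $c$ from $x$ to $g(x)$, and put
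\[
\tau(g)(w)=\int_c\beta_w\mod\ZZ.
\]
Since $\beta_w$ is invariant and has integral periods, this does not depend on $x$ and $c$, and it is additive in $g$. If $g^e=1$, then $\gamma=c+gc+\dots+g^{e-1}c$ is a cycle and
\begin{equation}\label{eq: tau}
\tau(g)(w)=w(\gamma)/e\mod\ZZ.
\end{equation}
So $\tau$ is a homomorphism from $G$ to $\Hom(\Lambda_b^\vee,\QQ/\ZZ)=\Lambda_b\otimes\QQ/\ZZ$.

Along a loop in $B'$ we can move $x$ and $c$ continuously, and then $\gamma$ moves by parallel transport. Formula \eqref{eq: tau} holds at both ends of the loop, so $\tau(g)$ is invariant under $\pi_1(B')$. This group maps onto $\pi_1(B^\circ)$. Therefore $\tau(G)\subset\mathcal T$.

Let $G_0=\ker\tau$. For $w_1,\dots,w_{2s}\in\Lambda_b^\vee$, the primitives of the forms $\beta_{w_i}$ define a $G_0$-invariant smooth map $X'_b\to(\RR/\ZZ)^{2s}$ of degree $\int w_1\cdots w_{2s}$. Points with non-trivial stabilizer lie in a proper analytic subset, whose image has measure zero. So $G_0$ acts freely on the preimage of some regular value. As $G_0$ preserves orientation, $|G_0|$ divides the degree. Thus $|G_0|$ divides $\delta$, and $|G|\leqslant\delta\,|\mathcal T|$.
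\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f\colon X'\to B$ be the algebraic reduction of $X$, and let $\sigma$ be the pullback of the symplectic form. The meromorphic Lagrangian fibration factors through $f$, so $\sigma$ vanishes on a general fiber of $f$. Also $b_1(B)=0$. By Proposition \ref{prop: base}, every finite subgroup of $\Bim(X)$ has a subgroup of bounded index in $\Bim(X')_f$, and the latter group is bounded by Proposition \ref{prop: fibers}. The second assertion follows from Lemma \ref{lem: cohomology} and Proposition \ref{prop: deformations}, since deformations of $Q$ are simply connected.
\end{proof}

\section{Automorphisms and the \texorpdfstring{$\widehat A$}{A-hat}-genus}\label{sec: spin}

Let $X$ be as in Theorem B, of dimension $d>0$. Since $w_2(X)=0$, the Kummer sequence shows that $K_X$ has a holomorphic square root $\Theta$, and that there are finitely many such roots. The group $\Gamma=\{g\in\Aut(X):g^*\Theta\cong\Theta\}$ therefore has finite index in $\Aut(X)$. By the Riemann--Roch theorem, $\chi(X,\Theta)=\widehat A(X)\neq0$.

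\subsection{The Lefschetz formula}
Let $g\in\Gamma$ have finite order. It lifts to an automorphism $\tilde g$ of $\Theta$ whose tensor square is the natural action on $K_X$. The order of $\tilde g$ is the order of $g$ or twice that. For a component $Z$ of the fixed locus $X^g$, let $\lambda_{Z,j}$ be the eigenvalues of $g$ on the conormal bundle, and let $y_{Z,j}$ be the corresponding Chern roots. Let $\mu_Z$ be the eigenvalue of $\tilde g$ on $\Theta|_Z$. Then
\begin{equation}\label{eq: square}
\mu_Z^2=\prod_j\lambda_{Z,j}.
\end{equation}
The holomorphic Lefschetz formula \cite[\S4]{AS}, valid on any compact complex manifold, reads
\begin{equation}\label{eq: Lefschetz}
\sum_i(-1)^i\tr\big(\tilde g\,|\,H^i(X,\Theta)\big)=\sum_Z\int_Z\frac{\mu_Z\,e^{c_1(\Theta)}\td(Z)}{\prod_j(1-\lambda_{Z,j}e^{y_{Z,j}})}.
\end{equation}

Let $b$ be the maximum of $\dim H^*(X,\mathbb F_p)$ over all primes $p$. If the order of $g$ is a prime power, then $X^g$ has at most $b$ components, by the Smith inequality \cite[Chapter III]{Bre}. Put
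\[
M=(d+1)b+\sum_ih^i(X,\Theta),\qquad K=3dM+7.
\]

\begin{lemma}\label{lem: jump}
Let $g\in\Gamma$ be a non-trivial element of prime power order. Then $X^{g^l}\neq X^g$ for some $1\leqslant l\leqslant K^M$.
\end{lemma}

\begin{proof}
The numbers $\lambda_{Z,j}$, the numbers $\mu_Z$ and the eigenvalues of $\tilde g$ on $H^*(X,\Theta)$ form a list of at most $M$ roots of unity. By Dirichlet's approximation theorem, there is $1\leqslant l\leqslant K^M$ such that all their $l$-th powers have argument in $[-2\pi/K,2\pi/K]$. Suppose that $X^{g^l}=X^g$.

Let $q$ be the order of $\tilde g^l$, and let $\zeta=e^{2\pi i/q}$. Since $q$ is a prime power or twice a prime power, there are at least $q/3$ primitive $q$-th roots of unity. The $l$-th power of each number in our list is $\zeta^a$ for an integer $a$ with $|a|\leqslant q/K$. Write in this way
\[
\lambda_{Z,j}^l=\zeta^{a_{Z,j}},\qquad\mu_Z^l=\zeta^{c_Z},
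\]
and let $\zeta^{e_{i,j}}$ be the eigenvalues of $\tilde g^l$ on $H^i(X,\Theta)$. Each $Z$ is a component of $X^{g^l}$, so every $a_{Z,j}$ is non-zero. By \eqref{eq: square}, the integer $2c_Z-\sum_ja_{Z,j}$ is divisible by $q$. Its absolute value is at most $(d+2)q/K<q$. Hence
\begin{equation}\label{eq: half}
2c_Z=\sum_ja_{Z,j}.
\end{equation}

Define a Laurent polynomial $\Psi$ and a rational function $R$ by
\[
\Psi(t)=\sum_{i,j}(-1)^it^{e_{i,j}},\qquad R(t)=\sum_Z\int_Z\frac{t^{c_Z}e^{c_1(\Theta)}\td(Z)}{\prod_j(1-t^{a_{Z,j}}e^{y_{Z,j}})}.
\]
Put $\rho_Z=\frac12\sum_j|a_{Z,j}|$. It is positive because $Z\neq X$. By \eqref{eq: half}, the term of $R$ indexed by $Z$ is $O(|t|^{\rho_Z})$ as $t\to0$ and $O(|t|^{-\rho_Z})$ as $t\to\infty$. So $R(0)=R(\infty)=0$.

If $v$ is prime to $q$, then $g^{lv}$ has the same fixed locus as $g^l$. Applying \eqref{eq: Lefschetz} to $\tilde g^{lv}$, we get $\Psi(\zeta^v)=R(\zeta^v)$. So $\Psi-R$ has at least $q/3$ zeros in $\CC^*$.

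On the other hand, let $\Xi(t)=\prod_{Z,j}(1-t^{|a_{Z,j}|})^d$. Its degree is at most $dMq/K$. Since $\dim Z<d$, the function $\Xi R$ has no poles in $\CC^*$. As $R$ vanishes at $0$ and $\infty$, this function is a polynomial of degree less than $\deg\Xi$. Thus $\Xi(\Psi-R)$ is a Laurent polynomial with exponents between $-q/K$ and $(dM+1)q/K$. If it were non-zero, it would have at most $(dM+2)q/K<q/3$ zeros in $\CC^*$.

Therefore $\Psi=R$. A Laurent polynomial vanishing at $0$ and $\infty$ is zero, so $\Psi=0$. This contradicts $\Psi(1)=\chi(X,\Theta)\neq0$.
\end{proof}

\subsection{Proof of Theorem B}
Let $g_0\in\Gamma$ have prime power order. As long as $g_i\neq1$, use Lemma \ref{lem: jump} to choose $g_{i+1}=g_i^{l_i}$ with $l_i\leqslant K^M$ and $X^{g_i}\subsetneq X^{g_{i+1}}$. Attach to each fixed locus the vector $(b^{(d)},\dots,b^{(0)})$, where $b^{(j)}\leqslant b$ is the number of its components of dimension $j$.

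This vector increases lexicographically at each step. Indeed, let $j$ be the largest dimension of a component of $X^{g_{i+1}}$ that is not a component of $X^{g_i}$. Then every component of $X^{g_i}$ of dimension at least $j$ is a component of $X^{g_{i+1}}$. So $b^{(j)}$ grows, and the entries before it do not change. The process therefore reaches the identity in at most $(b+1)^{d+1}$ steps, and the order of $g_0$ is at most
\[
C=K^{M(b+1)^{d+1}}.
\]

Now let $G\subset\Gamma$ be finite. Only primes $p\leqslant C$ divide $|G|$. By the theorem of Mann and Su \cite{MS}, elementary abelian $p$-groups acting effectively on a given closed manifold have bounded rank. Hence the abelian $p$-subgroups of $G$ have bounded order. A maximal abelian normal subgroup of a finite $p$-group is its own centralizer, so the Sylow subgroups of $G$ have bounded order as well. Thus $\Gamma$ is bounded, and so is $\Aut(X)$.

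If $X$ is holomorphic symplectic, then $c_1(X)=0$, so $w_2(X)=0$ and $\widehat A(X)=\chi(\OO_X)$. In particular, $\widehat A(Q)=n$ by Lemma \ref{lem: cohomology}. The Stiefel--Whitney classes and, by Novikov's theorem, the rational Pontryagin classes are topological invariants. So the theorem applies to every complex manifold homeomorphic to $Q$. \qed

\section{Automorphisms of \texorpdfstring{$Q$}{Q}}\label{sec: sharp}

We return to the notation of Section \ref{sec: BG}.

\subsection{Natural automorphisms}
Let $\mathcal A$ be the group of automorphisms of $S$ that commute with $F$ and cover a map $x\mapsto\alpha x+t$ with $\alpha\in\Aut(E,0)$ and $t\in E[n]$. Since $n$ divides $m$, translation by $t\in E[n]$ lifts to $L$, uniquely up to a scalar. These lifts give a subgroup $E[n]\subset\mathcal A/F$. Elements of $\mathcal A$ over the identity of $E$ are translations by holomorphic maps $E\to F$. A translate of such a map differs from it by a constant, so we get an exact sequence
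\[
1\to E[n]\times\Hom(E,F)\to\mathcal A/F\to U\to1.
\]

The group $\mathcal A/F$ acts on $W_F$, and the action is faithful. Indeed, an element acting trivially on $P$ acts trivially on $E$, because $\OO_E(n\cdot0)$ is very ample. If $\phi\in\Hom(E,F)$ acts trivially, then $\phi(x_1)=\dots=\phi(x_n)$ on $A$, so $\phi$ is trivial.

Let $\Gamma_Q\subset\Aut(Q)$ be the group of all lifts of elements of $\mathcal A/F$. It is an extension of $\mathcal A/F$ by $F[n]$. Let $H\subset\Gamma_Q$ be the preimage of $E[n]$. It is normal, since $E[n]$ is the torsion subgroup of $E[n]\times\Hom(E,F)$. The quotient $\Gamma_Q/H$ is an extension of $U$ by $\Hom(E,F)$. If $u>1$, the $u$-th power of a lift of a generator of $U$ is a $U$-invariant element of $\Hom(E,F)$, hence trivial. So
\begin{equation}\label{eq: natural}
\Gamma_Q/H\cong\Hom(E,F)\rtimes U.
\end{equation}

\begin{lemma}\label{lem: commutator}
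The subgroup $F[n]$ is central in $H$. The commutator of two elements of $H$ lying over a basis of $E[n]$ has order $r$.
\end{lemma}

\begin{proof}
Let $t\in E[n]$. Lift translation by $t$ to $L$, and lift the induced transformation of $P$ to $\OO(1)$. This lifts the diagonal translation of $A$ by $t$ to $N$ and to all $L_i$, compatibly with $\SG_n$. After rescaling the lift to $L$, we may assume that the trivialization of $\bigotimes L_i$ is preserved. We obtain an automorphism of $Y$ that commutes with $\SG_n$ and $A_F$, and it induces an element of $H$ over $t$. This proves the first claim.

For the second claim it is enough to treat one basis. Write $E=\CC/(\ZZ e_1+\ZZ e_2)$ with $(e_1,e_2)$ positively oriented, and take $t_j=e_j/n$. If two translations of an abelian variety lift to a line bundle, the commutator of the lifts is $\exp(\pm2\pi i\,c)$. Here $c$ is the value of the first Chern class on representatives of the translations in the universal cover, and the sign is universal \cite[\S\S23--24]{Mum}.

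For $L$ we have $c=m/n^2=k/n$. The diagonal point $t_j\in A$ is represented by $(1-n,1,\dots,1)\,e_j/n$, and $c_1(N)=\sum p_i^*[0]$. So for $N$ we have
\[
c=\frac{(n-1)^2+(n-1)}{n^2}=\frac{n-1}{n}.
\]
For $L_i=p_i^*L\otimes N^{-k}$ this gives $k/n-k(n-1)/n\equiv2k/n$ modulo $\ZZ$. So the commutator multiplies every $l_i$ by $\exp(\pm4\pi ik/n)$. The order of this element in $F$ is $n/\gcd(n,2k)=r$.
\end{proof}

\begin{proposition}\label{prop: natural}
One has $\Bim(Q)=\Gamma_Q$, and $F[n]$ is central in this group.
\end{proposition}

\begin{proof}
Let $g\in\Bim(Q)$. It is an isomorphism in codimension one, and it induces a birational transformation $g_0$ of $P$. As $\Phi$ is equidimensional, every vertical prime divisor of $Q$ maps onto a prime divisor $Z\subset P$. Its valuation restricts on $\Mer(P)$ to $e\cdot\operatorname{ord}_Z$, where $e$ is its multiplicity in $\Phi^*Z$. Hence neither $g_0$ nor $g_0^{-1}$ contracts a divisor, so $g_0$ is linear. Moreover, $g_0$ permutes those $Z$ for which $\Phi^*Z$ is non-reduced.

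By Lemma \ref{lem: model}, the map $\Phi$ is smooth over $P\setminus D$. The group $\SG_n$ acts on $Y$ freely in codimension one, while $\nu$ has ramification index two over $D$. So $\Phi^*D$ has a double component, and $g_0(D)=D$. As observed in \cite[\S7]{BKKY}, the hypersurface $D$ is the dual variety of the elliptic normal curve $E\subset P^\vee$. By biduality, $g_0$ is induced by an automorphism of $E$ that preserves $\OO_E(n\cdot0)$. This automorphism is $x\mapsto\alpha x+t$ with $t\in E[n]$. After composing $g$ with an element of $H$, we may assume that $t=0$.

Over $P\setminus D$ we have $Y=Q\times_PA$. So $g$ and the diagonal action of $\alpha$ on $A$ define a bimeromorphic transformation $\tilde g$ of $Y$ commuting with $\SG_n$. Meromorphic maps from a manifold to a compact torus are holomorphic, so $\tilde g$ is an automorphism. It is affine on the fibers of $\eta$, and its linear part is constant and commutes with $\SG_n$. Now $A_F=F\otimes\mathsf R$ and $A=E\otimes\mathsf R$ for the lattice $\mathsf R=\ker(\ZZ^n\to\ZZ)$, and $\End_{\SG_n}(\mathsf R)=\ZZ$. So the linear part is the diagonal action of an automorphism $\beta$ of the elliptic curve $F$.

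Restrict $Y$ to the curve $\{(x,-x,0,\dots,0)\}\cong E$, and push it forward along the homomorphism $A_F\to F$, $(f_i)\mapsto f_1f_3^{-1}$. The bundle $L_1\otimes L_3^{-1}$ restricts to $L$ on this curve, so the result is $S$. Thus $\tilde g$ induces an automorphism of $S$ which covers $\alpha$ and has linear part $\beta$. The Chern class of $S$ in $H^2(E,\ZZ)\otimes H_1(F,\ZZ)$ is non-zero, and $\alpha$ acts trivially on $H^2(E,\ZZ)$. So $\beta$ fixes a non-zero vector of $H_1(F,\ZZ)$, and $\beta=1$. Consequently $\alpha\in U$, and $g$ commutes with $F[n]$.

After composing with a further element of $\Gamma_Q$, we may assume that $\alpha=1$. Then $\tilde g$ is translation by an $\SG_n$-equivariant holomorphic map $A\to A_F$. Such a map is the product of a constant in $A_F^{\SG_n}=F[n]$ and an element of $\Hom_{\SG_n}(A,A_F)=\Hom(E,F)$. Hence $g\in\Gamma_Q$.
\end{proof}

\subsection{Proof of Theorem C}
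Claim (1) follows from \eqref{eq: natural}, Lemma \ref{lem: commutator} and Proposition \ref{prop: natural}. Since $\Hom(E,F)$ is torsion-free, a finite subgroup $G\subset\Bim(Q)$ satisfies $[G:G\cap H]\leqslant u$. The preimage $G_{\max}$ of $U$ has order $u|H|=un^4$. This proves (2).

For (3), put $\Lambda_E=H_1(E,\ZZ)$ and identify $E[n]$ with $\Lambda_E/n\Lambda_E$. Subgroups of $H$ containing $F[n]$ correspond to lattices $n\Lambda_E\subset\Lambda'\subset\Lambda_E$. By Lemma \ref{lem: commutator}, such a subgroup is abelian exactly when $r$ divides $[\Lambda_E:\Lambda']$. It is normal in $G_{\max}$, or equivalently in $\Bim(Q)$, exactly when $\Lambda'$ is $U$-invariant.

The least index of a lattice with both properties is $r'$. For $u\leqslant2$ this is clear, since all lattices are invariant and $r$ divides $n$. For $u\geqslant3$ the invariant lattices are the $a\Lambda_E$ with $a\in\End(E)$, and the index is the norm of $a$. It remains to find an element of norm $r'$ that divides $n$. For each prime power $p^e$ exactly dividing $r$, take $p^{\lceil e/2\rceil}$ if $p$ is inert, and otherwise the $e$-th power of an element of norm $p$. The product of these elements has norm $r'$ and divides $r$.

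So $H$ has an abelian subgroup of index $r'$ which is normal in $\Bim(Q)$. Intersecting it with finite subgroups gives $\Jord(\Bim(Q))\leqslant ur'$.

Conversely, let $G_1\subset G_{\max}$ be a normal abelian subgroup. We may assume that it contains the central subgroup $F[n]$. If $G_1\subset H$, its index is at least $ur'$ by the above. Otherwise, let $g\in G_1$ have image $\alpha\neq1$ in $U$. Then $[g,[g,H]]=1$, so $(\alpha-1)^2$ kills $E[n]$, and $n$ divides $\deg(\alpha-1)$. This degree is $4,3,2,1$ for $\alpha$ of order $2,3,4,6$ respectively. So this case cannot occur for $n\geqslant5$.

If $3\nmid u$, it can occur only for $n=4$ and $\alpha=-1$. Then $G_1$ has image $\{\pm1\}$ in $U$, and $G_1\cap H$ maps into $E[2]$. Hence $[G_{\max}:G_1]\geqslant(u/2)\cdot4=2u$. Here $r\in\{1,2\}$ and $r'=r$, because $2$ is a Gaussian norm. So the index is again at least $ur'$. \qed

\end{document}
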